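\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\RRR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\one}{{1\oplus1}}
\newcommand{\red}{{\rm red}}
\newcommand{\pf}{{\rm pf}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Frob}{Frob}
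\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Mod-$2$ Hecke algebras of level $3$ and $5$: a short proof]
{A short proof of the structure theorems\\ for mod-$2$ Hecke algebras of level $3$ and $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N=3,5$, Deo and Medvedovsky showed that the big Hecke algebra on mod-$2$ modular forms of level $\Gamma_0(N)$ has the same reduced quotient as a universal deformation ring. They and Monsky also found a presentation of this algebra. We give a short proof of both results that needs neither the structure theorem in level one nor any machine computation. It works for the component at the trivial representation in every prime level $N\equiv3,5\pmod 8$. The main step is a one-page proof that the nilpotence index of a Hecke operator grows sublinearly in the weight, whatever the genus of the modular curve.
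\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N$ be an odd prime, and let $M\subset\FF_2\lb q\rb$ be the space of modular forms modulo $2$ of level $\Gamma_0(N)$ and all weights. The operators $T_\ell$, for primes $\ell\nmid2N$, topologically generate the big Hecke algebra $A(N,\FF_2)$, which is a finite product of complete local rings. This paper concerns the factor
$$A:=A(N,\FF_2)_\one$$
attached to the trivial Galois representation, in which every $T_\ell$ is topologically nilpotent. For $N=3$ and $N=5$ there is no other factor (Lemma~\ref{local}).

\subsection{Historical context}
The results below belong to the following line of work.
\begin{itemize}[itemsep=3pt,leftmargin=5em]
\item[2012] Nicolas and Serre \cite{NS1,NS2} show that the mod-$2$ Hecke algebra of level one is $\FF_2\lb T_3,T_5\rb$. Bella\"iche \cite{B} identifies it with a universal deformation ring.
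\item[2015--17] Bella\"iche and Khare \cite{BK} in level one, and Deo \cite{D} in general, deduce from the infinite fern that for $p\ge5$ the local mod-$p$ Hecke algebras have dimension at least $2$.
\item[2015--17] Monsky finds presentations of $A(3,\FF_2)$ and $A(5,\FF_2)$ through a series of papers on explicit recurrences; see \cite{Mo3,Mo5,Mo35}.
\item[2018] Medvedovsky \cite{Me} proves the Nilpotence Growth Theorem for recursion operators on a polynomial ring. Following an idea of Bella\"iche, she uses it to bound dimensions of Hecke algebras from below. This \emph{nilpotence method} requires a modular curve of genus zero.
\item[2022] Deo and Medvedovsky \cite{DM} combine that method with deformation theory to prove Theorems~\ref{A}, \ref{B} and~\ref{C} below for $N=3,5$, the last with a slightly different deformation ring.
\item[2026] Truong \cite{T} obtains nilpotence bounds for odd $p$ from the action of $\GL_2(\QQ_p)$, and dimension bounds for $p\ge5$ under a finite-length hypothesis.
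\end{itemize}

\subsection{Main results}
Assume that $N$ is a prime with $N\equiv3,5\pmod8$. Let $G$ be the Galois group of the maximal extension of $\QQ$ unramified outside $2N\infty$. The ring $A$ carries a pseudorepresentation $\tau:G\to A$ with $\tau(\Frob_\ell)=T_\ell$. It is therefore a quotient of the universal ring $\hat\RRR$ for odd, determinant-one deformations of the trivial pseudorepresentation in characteristic $2$. Precise definitions are in Section~\ref{defs}.

\begin{thma}\label{A}
The surjection $\hat\RRR\onto A$ induces an isomorphism $\hat\RRR^\red\simeq A^\red$.

Moreover, let $\ell_1,\ell_2,\ell_3\nmid2N$ be primes congruent modulo $8$ to $N$, $-N$, $-1$ respectively, with $N$ not a square modulo $\ell_3$. Then there are power series $f,g$ over $\FF_2$, with no terms of degree less than $2$, such that $(x,y,z)\mapsto(T_{\ell_1},T_{\ell_2},T_{\ell_3})$ defines an isomorphism
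$$\frac{\FF_2\lb x,y,z\rb}{\big((z-f(x,y))(x-g(y,z))\big)}\simeq A^\red.$$
\end{thma}

One may take $(\ell_1,\ell_2,\ell_3)=(11,13,7)$ for $N=3$, and $(13,11,7)$ for $N=5$.

For the next two theorems, choose a complex conjugation $c$. In a decomposition group at $N$, choose an arithmetic Frobenius element $\sigma$ and an inertia element $\iota$ that moves $\sqrt N$. Choose also any $\gamma\in G$ that raises $\zeta_8$ to the power $-N$, for instance $\Frob_{\ell_2}$. Write $U$ for the operator $U_N$, and put
\begin{equation}\label{gens}
X=\tau(\sigma),\qquad Y=\tau(\gamma),\qquad Z=\tau(c\iota),\qquad W=UZ.
\end{equation}

\begin{thma}\label{B}
The operator $W$ lies in $A$, and $(x,y,z,w)\mapsto(X,Y,Z,W)$ defines an isomorphism
$$\frac{\FF_2\lb x,y,z,w\rb}{\big(xz,\,xw,\,(z+w)^2\big)}\simeq A.$$
The ring $A$ has a $(\ZZ/8\ZZ)^\times$-grading in which $T_\ell$ has degree $\ell$, and $X,Y,Z,W$ are homogeneous of degrees $N,-N,-1,-N$.
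\end{thma}

Both theorems are consequences of a statement about the partially full Hecke algebra $A^\pf=A[U]$. In Section~\ref{upper} we define $\RRR^\pf$ as the quotient of the polynomial ring $\hat\RRR[U]$ by five explicit elements.

\begin{thma}\label{C}
There are isomorphisms $\FF_2\lb y,z,u\rb/(zu^2)\simeq\RRR^\pf\simeq A^\pf$ whose composite sends $(y,z,u)$ to $(Y,Z,U+1)$.
\end{thma}

For $N=3,5$, Theorems~\ref{A} and~\ref{B} are the two structure theorems of \cite[\S1.2]{DM}. For larger $N$ they answer the first question of \cite[\S15.3]{DM}.

\subsection{Overview of proofs}
Trace identities give surjections
$$\FF_2\lb y,z,u\rb/(zu^2)\onto\RRR^\pf\onto A^\pf$$
(Section~\ref{upper}). To show that there are no more relations, we use one criterion twice: if an ideal $J$ of $A^\pf$ kills a positive proportion of the modular forms, then $\dim A^\pf/J\ge2$ (Section~\ref{nilp}). Applied to oldforms, it shows that every relation is divisible by $z$. Applied to newforms, it shows that every relation is divisible by $u$. The grading (Section~\ref{grading}) improves $u$ to $u^2$, and Theorem~\ref{C} follows. Theorem~\ref{B} is then the description of a subring. Theorem~\ref{A} follows because every field-valued point of $\hat\RRR$ extends to $\RRR^\pf$.

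\subsection{Comparison with earlier proofs}
The proof in \cite{DM} alternates between deformation rings and Hecke algebras, and reaches $A^\pf$ after determining the reduced quotients. It takes as input the level-one theorems of \cite{NS2,B} and the Nilpotence Growth Theorem, whose proof occupies most of \cite{Me}. It also uses explicit generators for the rings of forms of level $3$ and $5$, computed tables of Hecke operators, the $\theta$ operator, and nonexistence theorems for mod-$2$ Galois representations. None of these is needed here, and no result of \cite{DM}, \cite{Me} or Monsky's papers is assumed.

Two changes account for most of the saving. First, we begin with $A^\pf$, which has a single relation, and deduce everything else from it. Second, we prove sublinear nilpotence with a recursively defined filtration (Theorem~\ref{sublinear}). This replaces the inequalities on digits of rational numbers in \cite{Me}. It also lets us treat $M$ as a module over $\FF_2[\Delta]$, so that only the level-one recurrence is needed and the genus plays no role.

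Many ingredients are adapted from earlier work. The Hecke recurrence comes from \cite{NS1}. The nilpotence method, the normalization of the recurrence, and the idea of reading base-$b$ expansions in a smaller base come from \cite[appendix]{BK} and \cite{Me}; the use of Frobenius powers of the recurrence goes back to \cite{GG}. The relations involving $U$ are special cases of those in \cite[\S\S5,14]{DM}, which build on \cite{CS,WWE}; see \cite{HPW} for a general theory with $p\ge5$. The analysis of field-valued points, the use of the grading to obtain $u^2$, and the passage from $A^\pf$ to $A$ follow \cite[\S\S7,12,13]{DM}. Our dimension criterion uses a count that loses a logarithm in place of a perfect pairing, as does the one in \cite{T}.

\section{Definitions and notation}\label{defs}

Throughout, $\ell$ denotes a prime not dividing $2N$.

\subsection{Galois groups}
Let $G^2$ be the closed subgroup of $G$ generated by squares, so that $G/G^2=\Gal(\QQ(\zeta_8,\sqrt N)/\QQ)$. Write $\bar g$ for the image of $g\in G$ in $\Pi:=(\ZZ/8\ZZ)^\times$. Then $\bar c=-1$, $\bar\sigma=N$ and $\bar\iota=1$. Since $-1$ and $N$ generate $\Pi$, and $\iota$ moves $\sqrt N$, the elements
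\begin{equation}\label{reps}
1,\quad c,\quad\iota,\quad\sigma,\quad\iota\sigma,\quad c\iota,\quad c\sigma,\quad c\iota\sigma
\end{equation}
represent the eight classes of $G/G^2$. The class of $\gamma$ is one of the last two.

\subsection{Modular forms modulo $2$}
Let $V_k\subset\FF_2\lb q\rb$ be the reduction of the lattice of forms of level $\Gamma_0(N)$ and weight $12k$ with integral $q$-expansion. Since $E_4\equiv E_6\equiv1\pmod2$, we have $\FF_2=V_0\subset V_1\subset\cdots$, and $M$ is the union of the $V_k$. The level-one forms of weight $12k$ reduce to the polynomials of degree at most $k$ in $\Delta$. Let $g_N\le(N+1)/12$ be the genus of $X_0(N)$.

\begin{lemma}\label{RR}
Let $k\ge1$.
\begin{enumerate}
\item $\dim V_k=(N+1)k+1-g_N$.
\item Multiplication by $\Delta$ is an injection $V_k/V_{k-1}\to V_{k+1}/V_k$, and a bijection if $k\ge2$.
\item A nonzero element of $V_k$ vanishes at $q=0$ to order at most $(N+1)k$.
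\end{enumerate}
\end{lemma}

\begin{proof}
By Igusa's theorem \cite{Ig,DR}, $X_0(N)$ has a smooth proper model $\mathcal X$ over $\ZZ_{(2)}$ with geometrically connected fibers. This model is finite and flat of degree $N+1$ over the $j$-line, and $q$ is a parameter along the cusp $\infty$. Let $D$ be the divisor of zeros of $j$. Division by $E_4^{3k}$ identifies the forms of weight $12k$ with $2$-integral $q$-expansion with $H^0(\mathcal X,kD)$. Since $\deg D>2g_N-2$, this module commutes with reduction modulo $2$, so $V_k=H^0(\mathcal X_{\FF_2},kD)$. This gives (1) by Riemann--Roch, and it gives (3). On $\mathcal X_{\FF_2}$ the function $\Delta=1/j$ has polar divisor exactly $D$, which gives the injectivity in (2). Bijectivity follows from (1).
\end{proof}

\subsection{Hecke algebras}
The commuting operators $T_\ell$, $U$ and $U_2$ act on $\FF_2\lb q\rb$ by
$$a_n(T_\ell f)=a_{n\ell}(f)+a_{n/\ell}(f),\qquad a_n(Uf)=a_{nN}(f),\qquad a_n(U_2f)=a_{2n}(f),$$
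where $a_{n/\ell}=0$ if $\ell\nmid n$. They preserve each $V_k$, the operator $U_2$ being the reduction of $T_2$. Let $M_\one\subset M$ be the subspace on which every $T_\ell$ is locally nilpotent, and put $V_{k,\one}=V_k\cap M_\one$. Then $A$ is the inverse limit of the algebras generated by the $T_\ell$ on the spaces $V_{k,\one}$. Including $U$ among the generators defines $A^\pf\supset A$.

The proof of the next lemma is the standard reduction to weight $2$, as in \cite{AS}. It uses the Hecke-equivariant Eichler--Shimura isomorphism $H^1(\Gamma,\Sym^{k-2}\CC^2)\simeq M_k(\Gamma)\oplus\overline{S_k(\Gamma)}$ for $k\ge2$ \cite[\S12]{DI}.

\begin{lemma}\label{local}\leavevmode
\begin{enumerate}
\item There is a finite set $\Sigma$ of primes such that $M_\one$ is the common generalized kernel of the $T_\ell$ with $\ell\in\Sigma$.
\item If $N=3$ or $5$, then $M_\one=M$, and so $A=A(N,\FF_2)$.
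\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_1(2N)$, a free group. The elements of $\Gamma$ and the matrices defining the $T_\ell$ are upper-triangular unipotent modulo $2$, so they preserve a filtration of $\Sym^{k-2}\FF_2^2$ with trivial quotients. Hence an integral polynomial in the $T_\ell$ that is nilpotent on $H^1(\Gamma,\FF_2)$ is nilpotent on $H^1(\Gamma,\Sym^{k-2}\FF_2^2)$, and on its subspace $H^1(\Gamma,\Sym^{k-2}\ZZ^2)\otimes\FF_2$. By Eichler--Shimura, its eigenvalues in weight $k$ vanish modulo every prime above $2$. It is therefore locally nilpotent on $M$. As $H^1(\Gamma,\FF_2)$ is finite, only finitely many systems of eigenvalues occur in $M\otimes\bar\FF_2$, which gives (1).

The curves $X_1(6)$ and $X_1(10)$ have genus zero. So for $N=3,5$ the eigenvalues of $T_\ell$ on $H^1(\Gamma,\ZZ)$ are Eisenstein, of the form $\psi_1(\ell)+\ell\psi_2(\ell)$ with $\psi_1,\psi_2$ characters modulo $2N$. These characters have order dividing $4$. Thus $T_\ell$ is nilpotent on $H^1(\Gamma,\ZZ)\otimes\FF_2=H^1(\Gamma,\FF_2)$.
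\end{proof}

Part (2), used for both $N=3$ and $N=5$, recovers the classical fact that every $T_\ell$ with $\ell$ odd is locally nilpotent on $\FF_2[\Delta]$.

\subsection{Oldforms and newforms}\label{oldnew}
For $k\ge1$, the space of forms of weight $12k$ over $\bar\QQ_2$ is the direct sum of Hecke-stable subspaces of two kinds \cite{AL}. Each comes with an odd representation $\rho:G\to\GL_2(\bar\QQ_2)$ on which $\Frob_\ell$ has trace equal to the eigenvalue of $T_\ell$, and whose determinant is the $(12k-1)$st power of the cyclotomic character. The behavior of $\rho$ at $N$ is as follows \cite{AL,Ca}.
\begin{itemize}[leftmargin=4em]
\item[(old)] The span of $f(q)$ and $f(q^N)$, for a level-one eigenform $f$, cuspidal or Eisenstein. Here $\rho(\iota)=1$, and $U$ has the same characteristic polynomial as $\rho(\sigma)$.
\item[(new)] The line spanned by a newform. Here $U$ is a scalar with $U^2=N^{12k-2}$, and in a suitable basis $\rho(\iota)=\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ and $\rho(\sigma)=\left(\begin{smallmatrix}NU&*\\0&U\end{smallmatrix}\right)$.
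\end{itemize}
Let $O_k\subset V_k$ be the reduction of the lattice of all oldforms with integral $q$-expansion. The operator $U^2-N^{12k-2}$ kills the newforms and preserves the oldforms. Together with the remark after Lemma~\ref{local}, this gives
\begin{equation}\label{old}
O_k\subset V_{k,\one},\qquad\dim O_k=2k+2,\qquad(U+1)^2V_k\subset O_k.
\end{equation}

\subsection{Pseudorepresentations}
Let $(C,\nn)$ be a profinite local $\FF_2$-algebra with residue field $\FF_2$. By a \emph{pseudodeformation} over $C$ we mean a continuous function $t:G\to\nn$ with $t(1)=t(c)=0$ and
\begin{equation}\label{trid}
t(gh)=t(hg),\qquad t(gh)+t(g^{-1}h)=t(g)t(h).
\end{equation}
In other words, $(t,1)$ is an odd two-dimensional pseudorepresentation lifting that of $\one$. We use three results of Chenevier \cite[Propositions 3.3 and 3.7, Lemma 3.8, Theorem 2.12]{Ch}.
\begin{enumerate}
\item There is a universal pseudodeformation. Its ring $\hat\RRR$ is complete, local and noetherian, and is topologically generated by its values.
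\item Every pseudodeformation factors through the maximal pro-$2$ quotient of $G$.
\item A two-dimensional pseudorepresentation of a group over an algebraically closed field consists of the trace and determinant of a representation.
\end{enumerate}

By the Chebotarev density theorem, the traces of the representations in \S\ref{oldnew} define a continuous function from $G$ to the $\ZZ_2$-algebra generated by the $T_\ell$ in weight $12k$. Reducing modulo $2$ and letting $k$ grow gives the pseudodeformation $\tau:G\to A$, and hence the surjection $\hat\RRR\onto A$. On oldforms $\tr\rho(c\iota)=\tr\rho(c)=0$, so
\begin{equation}\label{Zold}
Z\,O_k=0.
\end{equation}

\section{$U_N$ and the partially full deformation ring}\label{upper}

\subsection{Five relations}
We will apply the following lemma both in characteristic $0$ and in characteristic $2$.

\begin{lemma}\label{five}
Let $L$ be a commutative ring, let $U\in L$, and let $\rho:G\to\GL_2(L)$ be a homomorphism whose trace $t$ satisfies $t(c)=0$. Put $\delta=\det\rho(\sigma)$. Suppose that either
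\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rho(\iota)=1$ and $U^2-t(\sigma)U+\delta=0$, or
\item $\rho(\iota)=\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ and $\rho(\sigma)=\left(\begin{smallmatrix}NU&*\\0&U\end{smallmatrix}\right)$.
\end{enumerate}
Then
\begin{equation}\label{rels}
\begin{gathered}
t(\iota)=2,\qquad t(\iota\sigma)=t(\sigma),\qquad U^2-t(\sigma)U+\delta=0,\\
t(c\iota\sigma)-t(c\sigma)=U\,t(c\iota),\qquad(NU^2-\delta)\,t(c\iota)=0.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
In case (a) we have $t(c\iota)=0$, and all five relations are clear. In case (b) only the fourth needs an argument. It is the trace of the identity $\rho(c)(\rho(\iota)-1)(\rho(\sigma)-U)=0$.
\end{proof}

Define $\RRR^\pf$ to be the quotient of $\hat\RRR[U]$ by the relations \eqref{rels}, with $t$ the universal pseudodeformation and $\delta=1$. By \S\ref{oldnew} and Lemma~\ref{five}, the relations hold as identities of operators in every weight $12k>0$, with $\delta=N^{12k-1}$. Reducing modulo $2$, we obtain a surjection $\RRR^\pf\onto A^\pf$.

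Put $u=U+1$. In characteristic $2$ the third relation reads $u^2=t(\sigma)U$. So $\RRR^\pf$ is finite over $\hat\RRR$ and local, and its maximal ideal is generated by $u$ and the maximal ideal of $\hat\RRR$. In particular $A^\pf$ is a complete noetherian local ring, and $u^2=XU$ in $A^\pf$.

\subsection{Generators}
The next lemma is the computation of \cite[Lemma 5.3]{Ch}.

\begin{lemma}\label{cot}
If $t$ is a pseudodeformation over $(C,\nn)$, with $C$ noetherian, then $t(g)\bmod\nn^2$ depends only on the class of $g$ in $G/G^2$.
\end{lemma}

\begin{proof}
By \eqref{trid} we have $t(g^2h)+t(h)=t(g)t(gh)\in\nn^2$. Now use continuity.
\end{proof}

\begin{prop}\label{surj}
There is a surjection $\FF_2\lb y,z,u\rb/(zu^2)\onto\RRR^\pf$ sending $(y,z,u)$ to $(t(\gamma),t(c\iota),U+1)$. Moreover $W\in A$, and $X,Y,Z,W$ topologically generate $A$.
\end{prop}

\begin{proof}
By Lemma~\ref{cot}, the maximal ideal of any quotient of $\hat\RRR$ is generated by the values of $t$ at the eight elements \eqref{reps}. In $\RRR^\pf$ these values satisfy
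$$t(1)=t(c)=t(\iota)=0,\qquad t(\sigma)=t(\iota\sigma)=u^2/U,\qquad t(c\sigma)+t(c\iota\sigma)=U\,t(c\iota).$$
So $W\in A$. Also $t(\gamma)$ is congruent to $t(c\sigma)$ or $t(c\iota\sigma)$ modulo the square of the maximal ideal of $\hat\RRR$. It follows that $X,Y,Z,W$ generate the maximal ideal of $A$, and that $t(\gamma),t(c\iota),u$ generate that of $\RRR^\pf$. The last relation in \eqref{rels} says that $u^2\,t(c\iota)=0$.
\end{proof}

\subsection{Points with values in a field}

\begin{prop}\label{points}
The kernel of $\hat\RRR\to\RRR^\pf$ lies in every prime ideal $\pp$ of $\hat\RRR$.
\end{prop}

\begin{proof}
Let $K$ be an algebraically closed field containing $\hat\RRR/\pp$. It suffices to extend $\hat\RRR\to K$ to $\RRR^\pf$. Over $K$, the universal $t$ is the trace of a representation $\rho:G\to\SL_2(K)$ that factors through the maximal pro-$2$ quotient of $G$. That quotient is tamely ramified at $N$, so
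$$\rho(\sigma)\rho(\iota)\rho(\sigma)^{-1}=\rho(\iota)^N.$$
The eigenvalues $\lambda^{\pm1}$ of $\rho(\iota)$ therefore satisfy $\lambda^N=\lambda^{\pm1}$, and $t(\iota)$ is algebraic over $\FF_2$. Being a nonunit of $\hat\RRR/\pp$, it must be $0$. Hence $\rho(\iota)^2=1$, and $\rho(\iota)$ commutes with $\rho(\sigma)$.

If $\rho(\iota)=1$, take $U$ to be an eigenvalue of $\rho(\sigma)$; this is case (a) of Lemma~\ref{five}. Otherwise $\rho(\iota)$ is conjugate to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, whose centralizer in $\SL_2(K)$ consists of the upper-triangular unipotent matrices. This is case (b), with $U=1$.
\end{proof}

\section{The grading on the mod-$2$ Hecke algebra}\label{grading}

The results of this section are known \cite[\S3]{DM}; we include proofs for completeness. For $i\in\Pi$, put
$$\pi_i\Big(\sum_n a_nq^n\Big)=\sum_{n\equiv i\bmod8}a_nq^n.$$
Since $\Pi$ has exponent $2$, we have $T_\ell\pi_i=\pi_{\ell i}T_\ell$ and $U\pi_i=\pi_{Ni}U$.

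\begin{lemma}\label{twist}
Each $\pi_i$ preserves $M$ and $M_\one$.
\end{lemma}

\begin{proof}
Translation by $1/8$ normalizes $\Gamma_0(64N)$. So $\pi_i$ takes an integral form of level $N$ to an integral form of level $64N$. We claim that every integral form $f$ of level $2^rN$ reduces into $M$; this is due to Serre \cite{Se} and Hatada \cite{Ha}. If $r\ge2$, then $U_2(f^2)\equiv f$ has level $2^{r-1}N$. So assume that $r=1$ and that $f$ has weight $k$. Let $W_2$ be the Atkin--Lehner involution and let $E=16E_4(q^2)-E_4(q)$. Then $E\equiv1\pmod2$, while $E|W_2=4E_4(q)-4E_4(q^2)\equiv0\pmod{2^6}$. The trace of $fE^m$ to level $N$ is
$$fE^m+2^{1-k/2-2m}\,U_2\big((f|W_2)(E|W_2)^m\big),$$
and this is congruent to $f$ modulo $2$ for large $m$. Thus $\pi_iM\subset M$. Finally, $\pi_i$ commutes with every $T_\ell^2$, so it preserves $M_\one$.
\end{proof}

Give $T_\ell$ degree $\ell$ and $U$ degree $N$. For $i\in\Pi$, let $A^\pf_i$ be the closed span of the monomials of degree $i$ in these operators.

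\begin{prop}\label{graded}
We have $A^\pf=\bigoplus_{i\in\Pi}A_i^\pf$. This is a grading, $A$ is a graded subring, and $\tau(g)$ has degree $\bar g$.
\end{prop}

\begin{proof}
By compactness $A^\pf=\sum A^\pf_i$, and in the same way $A=\sum(A\cap A_i^\pf)$. Suppose that $\sum h_i=0$ with $h_i\in A_i^\pf$, and let $f\in M_\one$. For fixed $j$, the series $h_i\pi_jf=\pi_{ij}h_if$ have disjoint supports and sum to zero, so they all vanish. Hence $h_if$ has no terms of odd exponent. Applying this to each $U_2^sf$ shows that $h_if$ is constant. In particular $h_i$ is not a unit, so it lies in the ideal generated by $u$ and the $T_\ell$. This ideal maps $M_\one$ to forms with constant term $0$, so $h_if=0$. Thus the sum is direct. The statement about $\tau(g)$ holds for Frobenius elements, and so for all $g$ by Chebotarev.
\end{proof}

\begin{cor}\label{annu}
If $h\in A^\pf$ and $uh=0$, then $h\in uA^\pf$.
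\end{cor}

\begin{proof}
Write $h=\sum h_i$. From $Uh=h$ we get $h_{Ni}=Uh_i$. Since $\Pi=\{\pm1,\pm N\}$, this gives $h=u(h_1+h_{-1})$.
\end{proof}

\section{The nilpotence method in any genus}\label{nilp}

\subsection{The Hecke recurrence}
Fix $\ell$ and write $T=T_\ell$.

\begin{lemma}\label{rec}
There are an integer $d\ge2$ and constants $\lambda_{ij}\in\FF_2$ such that, for every $f\in M$ and every power $e$ of $2$,
\begin{equation}\label{recurrence}
T(\Delta^{de}f)=\Delta^{de}\,Tf+\sum_{i+j<d}\lambda_{ij}\,\Delta^{je}\,T(\Delta^{ie}f).
\end{equation}
\end{lemma}

\begin{proof}
We have $T=\sum_\phi\phi$, where $\phi$ runs over the $\ell+1$ ring homomorphisms $\FF_2\lb q\rb\to\bar\FF_2\lb q^{1/\ell}\rb$ given by $q\mapsto q^\ell$ and $q\mapsto\zeta q^{1/\ell}$ with $\zeta^\ell=1$. In characteristic zero, the $r$th elementary symmetric function of $\ell^{12}\Delta(q^\ell)$ and the $\Delta(\zeta q^{1/\ell})$ is an integral form of level one and weight $12r$. Therefore
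$$\prod_\phi\big(\xi-\phi(\Delta)\big)=P(\xi,\Delta)$$
for a polynomial $P\in\FF_2[\xi,\eta]$ of total degree $\ell+1$. The series $P(0,\Delta)$ vanishes to order exactly $\ell+1$ at $q=0$, so $P(0,\eta)=\eta^{\ell+1}$. The leading homogeneous part of $P$ thus contains both $\xi^{\ell+1}$ and $\eta^{\ell+1}$. Since $\FF_2$ is finite, this leading part divides $\xi^d+\eta^d$ for some $d$. Multiplying $P$ by the cofactor, we find that every $\phi$ satisfies one and the same relation
$$\phi(\Delta)^d=\Delta^d+\sum_{i+j<d}\lambda_{ij}\,\phi(\Delta)^i\Delta^j.$$
Raise this to the power $e$, multiply by $\phi(f)$, and sum over $\phi$.
\end{proof}

\subsection{Sublinear nilpotence}

\begin{theorem}\label{sublinear}
There is an $\alpha<1$ such that $V_{k,\one}$ is killed by a power of $T$ with exponent $O(k^\alpha)$.
\end{theorem}

\begin{proof}
Take $d$ as in Lemma~\ref{rec}, and let $b\ge d^2$ be a power of $2$. For $m\ge0$ put
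$$\Delta_m=\Delta^{db^m},\qquad\kappa_m=d(b-1)^m.$$
We filter $M$ so that $\Delta_m$ counts as having degree $\kappa_m$ instead of $db^m$. Set $F_n=0$ for $n<0$, and for $n\ge0$ set
$$F_n=V_n+\sum_{m\ge0}\Delta_mF_{n-\kappa_m}.$$
Say that a power of $\Delta$ \emph{costs} at most $v$ if multiplication by it maps $F_n$ into $F_{n+v}$ for all $n$. By definition $\Delta_m$ costs at most $\kappa_m$. Induction on $n$ shows that $F_{n-1}\subset F_n$ and that $\Delta$ costs at most $1$.

\smallskip
\emph{Step 1: $\Delta^{b^m}$ costs at most some integer $v_m\ge1$ with $(d-1)v_m<\kappa_m$.}
Take $v_0=1$. Write $b=sd+r$ with $0\le r<d$. Since $s\ge d$, we have $(d-1)(s+1)\le b-1$. Now $\Delta^{b^{m+1}}=\Delta_m^s(\Delta^{b^m})^r$ costs at most $v_{m+1}:=s\kappa_m+rv_m$. By induction $v_{m+1}<(s+1)\kappa_m$, and so $(d-1)v_{m+1}<(b-1)\kappa_m=\kappa_{m+1}$.

\smallskip
\emph{Step 2: $TF_n\subset F_n$, and $T(\Delta_mf)\equiv\Delta_mTf\pmod{F_{n-1}}$ for $f\in F_{n-\kappa_m}$.}
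We use induction on $n$. Apply \eqref{recurrence} with $e=b^m$. For $i+j<d$, Step~1 gives $\Delta^{ie}f\in F_{n-\kappa_m+iv_m}$. This index is less than $n$, so the induction hypothesis applies, and
$$\Delta^{je}\,T(\Delta^{ie}f)\in F_{n-\kappa_m+(i+j)v_m}\subset F_{n-1}.$$
This proves the congruence. By induction also $\Delta_mTf\in F_n$, and $TV_n\subset V_n$. Hence $TF_n\subset F_n$.

\smallskip
\emph{Step 3: if $\chi$ is the characteristic polynomial of $T$ on $V_{d+1}$, then $\chi(T)F_n\subset F_{n-1}$.}
The quotient $F_n/F_{n-1}$ is spanned by the image of $V_n$ and the images of the maps
$$\Delta_m:F_{n-\kappa_m}/F_{n-\kappa_m-1}\longrightarrow F_n/F_{n-1}.$$
These maps commute with $T$ by Step~2, so $\chi(T)$ kills their images by induction on $n$. If $n\le d+1$, then $\chi(T)$ also kills $V_n$. If $n\ge d+2$, then $V_n=V_{n-1}+\Delta_0V_{n-d}$ by Lemma~\ref{RR}(2), so $V_n$ contributes nothing new.

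\smallskip
\emph{Step 4: conclusion.}
By Lemma~\ref{RR}(2) again, $V_k\subset\sum_{j\le k}\Delta^jV_2$. Writing $j$ in base $b$ and using Step~1, we see that $\Delta^j$ costs at most
$$b\sum_{b^m\le k}\kappa_m=O(k^\alpha),\qquad\text{where }\alpha=\frac{\log(b-1)}{\log b}<1.$$
So $V_k\subset F_n$ with $n=O(k^\alpha)$, and $\chi(T)^{n+1}V_k=0$ by Step~3. On $M_\one$, the operator $\chi(T)$ is a fixed power of $T$ times an invertible operator.
\end{proof}

\subsection{A criterion for dimension at least two}

\begin{prop}\label{criterion}
Let $J$ be an ideal of $A^\pf$. Suppose that for some $\varepsilon>0$ and infinitely many $k$, the subspace $V_{k,\one}[J]$ of forms killed by $J$ has dimension at least $\varepsilon k$. Then $A^\pf/J$ has Krull dimension at least $2$.
\end{prop}

\begin{proof}
The maximal ideal $\mm$ of $A^\pf$ is generated by $u$ and finitely many $T_\ell$, and we may assume that these $T_\ell$ generate the maximal ideal of $A$. Since $u^2=XU$, Theorem~\ref{sublinear} gives $\alpha<1$ and $n=O(k^\alpha)$ with $\mm^nV_{k,\one}=0$.

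Let $f\in V_{k,\one}[J]$. For each $s\ge0$ with $2^s\le(N+1)k$, the map $h\mapsto a_{2^s}(hf)$ is a linear form on $A^\pf/(J+\mm^n)$. For odd $r$, its value on the $r$th Hecke operator is $a_{2^sr}(f)$. So if all these linear forms vanish, then $f$ is constant by Lemma~\ref{RR}(3). Therefore
$$\dim_{\FF_2}V_{k,\one}[J]\le1+O(\log k)\cdot\dim_{\FF_2}A^\pf/(J+\mm^n).$$
If $A^\pf/J$ had Krull dimension at most $1$, its Hilbert--Samuel function would be $O(n)$. The right side would then be $O(k^\alpha\log k)$, contrary to the hypothesis.
\end{proof}

\begin{cor}\label{dimtwo}
Both $A^\pf/(Z)$ and $A^\pf/(u)$ have Krull dimension at least $2$.
\end{cor}

\begin{proof}
For $J=(Z)$, the criterion applies by \eqref{old} and \eqref{Zold}. For the second ring it suffices to treat $J=(u^2)$. By \eqref{old},
\begin{equation}\label{newcount}
\dim V_{k,\one}[u^2]\ge\dim V_{k,\one}-(2k+2).
\end{equation}
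For $N=3,5$, the right side is $(N-1)k-1$ by Lemmas~\ref{RR} and~\ref{local}, and we are done.

For general $N$ we use periodicity in the weight, in the spirit of \cite{J}. Let $d$ be a common multiple of the integers given by Lemma~\ref{rec} for the primes $\ell\in\Sigma$. By \eqref{recurrence} with $e=1$, the injection
$$\Delta^d:V_k/V_{k-1}\longrightarrow V_{k+d}/V_{k+d-1}\qquad(k\ge1)$$
commutes with these $T_\ell$. So the numbers $\mu_k=\dim V_{k,\one}-\dim V_{k-1,\one}$ satisfy $\mu_{k+d}\ge\mu_k$. By \eqref{old} we have $\mu_1+\dots+\mu_d\ge\dim O_d-1=2d+1$. Hence $\dim V_{jd,\one}\ge1+j(2d+1)$, and for $k=jd$ the right side of \eqref{newcount} is at least $j-1$.
\end{proof}

\section{Structure of $A^\pf$, $A$ and $\hat\RRR^\red$}

\subsection{The partially full Hecke algebra}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $S=\FF_2\lb y,z,u\rb$, and let $I$ be the kernel of the composite $S\onto\RRR^\pf\onto A^\pf$ from Proposition~\ref{surj}. It suffices to show that $I\subset(zu^2)$.

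The rings $S/(z)$ and $S/(u)$ are domains of dimension $2$, so their proper quotients have smaller dimension. Corollary~\ref{dimtwo} therefore gives $I\subset(z)$ and $I\subset(u)$. Write an element of $I$ as $uh$. By Corollary~\ref{annu} we have $h\in(u)+I=(u)$. So $I\subset(z)\cap(u^2)=(zu^2)$.
\end{proof}

\subsection{The shallow Hecke algebra}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{surj} and Theorem~\ref{C}, $A$ is the closed subalgebra of $S/(zu^2)$ generated by
$$X=\frac{u^2}{1+u},\qquad Y=y,\qquad Z=z,\qquad W=(1+u)z.$$
These satisfy $XZ=XW=(Z+W)^2=0$. Modulo $\big(xz,xw,(z+w)^2\big)$, every element of $\FF_2\lb x,y,z,w\rb$ can be written as
$$p_0(x,y)+z\,p_1(y,z)+(z+w)\,p_2(y,z).$$
Its image is the class of $p_0\big(u^2/(1+u),y\big)+z(p_1+up_2)$. Suppose that this series lies in $(zu^2)$. Setting $z=0$ gives $p_0=0$. Then $u^2$ divides $p_1+up_2$, so $p_1=p_2=0$. This proves the presentation, and the statement on degrees is Proposition~\ref{graded}.
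\end{proof}

\subsection{The reduced quotients}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $\RRR^\pf=A^\pf$ contains $A$, the maps $\hat\RRR\to A$ and $\hat\RRR\to\RRR^\pf$ have the same kernel. By Proposition~\ref{points} it lies in the nilradical. So $\hat\RRR^\red\simeq A^\red$.

Take $\gamma=\Frob_{\ell_2}$, so that $Y=T_{\ell_2}$. By Theorem~\ref{B} we have $A^\red=\FF_2\lb X,Y,Z\rb/(XZ)$. In $G/G^2$, the class of $\Frob_{\ell_1}$ is that of $\sigma$ or $\iota\sigma$, and the class of $\Frob_{\ell_3}$ is that of $c\iota$. By Lemma~\ref{cot} and \eqref{rels}, the operators $T_{\ell_1},T_{\ell_2},T_{\ell_3}$ lift to coordinates $x,y,z$ of $\FF_2\lb X,Y,Z\rb$ that agree with $X,Y,Z$ to first order. By Weierstrass preparation, $Z$ and $X$ are unit multiples of series $z-f(x,y)$ and $x-g(y,z)$, where $f$ and $g$ have no terms of degree less than $2$.
\end{proof}

\section{Complements}

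\subsection{The two components}
The annihilator in $A^\pf$ of the level-one forms $\FF_2[\Delta]$ contains $Z$. By Proposition~\ref{criterion} the quotient by this annihilator has dimension $2$, so the annihilator equals $(Z)$. Hence $A$ acts on $\FF_2[\Delta]$ through the faithful quotient $A/(Z,W)=\FF_2\lb X,Y\rb$. With $N=3$ and $\gamma=\Frob_5$, this is the theorem of Nicolas and Serre that the level-one algebra is $\FF_2\lb T_3,T_5\rb$.

Similarly, $V_{k,\one}[u]$ has at least half the dimension of $V_{k,\one}[u^2]$. So the annihilator of $M_\one[u]$, the space of very new forms of \cite{DM}, is $(u)$. The algebra $A$ acts on it through the faithful quotient $A/(X,Z+W)=\FF_2\lb Y,Z\rb$.

The series in Theorem~\ref{A} are therefore characterized as in \cite[\S11]{DM}. We have $T_{\ell_3}=f(T_{\ell_1},T_{\ell_2})$ on forms of level one, and $T_{\ell_1}=g(T_{\ell_2},T_{\ell_3})$ on very new forms.

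\subsection{Other prime levels}
The proofs of Lemma~\ref{rec} and Theorem~\ref{sublinear} are valid for every odd prime $N$. The hypothesis $N\equiv3,5\pmod8$ enters through \eqref{reps} and Corollary~\ref{annu}. If $N\equiv\pm1\pmod8$, then $c$, $\sigma$ and $\iota$ no longer generate $G/G^2$, and we do not determine $A$ in that case.

\end{document}
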